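\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\med}{\mathfrak{m}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title[Natural growth terms of both signs]{The fundamental solution of quasilinear equations with natural growth terms of both signs in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
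We prove bilateral pointwise bounds for the fundamental solution of $-\Delta_pu+(V-\sigma)|u|^{p-2}u$, $1<p<n$, with the Dirichlet condition in an arbitrary open set. Here $V$ is any nonnegative Radon measure which does not charge sets of zero capacity, and $\sigma$ is any nonnegative measure which is form bounded by the rest of the operator with a constant less than one. The growth caused by $\sigma$ is described by a Wolff potential and a Riesz potential. The decay caused by $V$ and the boundary is described by two Wiener integrals with different exponents, together with a geodesic distance defined through capacities. The bounds hold for operators with measurable coefficients, and they yield a Wiener type test for the existence of a fundamental solution.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{} Let $1<p<n$ and let $\Omega\subset\R^n$ be an open set. This paper is concerned with the size of a nonnegative solution of
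\begin{equation}\label{model}
-\Delta_pu+(V-\sigma)u^{p-1}=\delta_{x_0}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega\cup\{\infty\},
\end{equation}
where $V$ and $\sigma$ are nonnegative measures. Throughout we write
$$G(r)=r^{\frac{p-n}{p-1}},\qquad R=|x-x_0|,$$
and for a monotone set function $\mu\geq0$ we use the local Wolff and Riesz potentials
$$\W^R\mu(x)=\int_0^R\Bigl(\frac{\mu(B(x,r))}{r^{n-p}}\Bigr)^{\frac1{p-1}}\frac{dr}r,\qquad
\I^R\mu(x)=\int_0^R\frac{\mu(B(x,r))}{r^{n-p}}\frac{dr}r .$$

The case $\Omega=\R^n$, $V=0$ was treated by Jaye and Verbitsky \cite{JV}. They showed that if $\sigma$ is dominated by a small multiple of the $p$-capacity, then the minimal solution of (\ref{model}) lies between two expressions of the form
\begin{equation}\label{JVbound}
c\,G(R)\exp\bigl(c\,\W^R\sigma(x)+c\,\I^R\sigma(x_0)\bigr).
\end{equation}
Their proof uses the estimates of Kilpel\"ainen and Mal\'y \cite{KM} to replace (\ref{model}) by an integral inequality with a positive operator. That reduction is lost when the lower order term has a negative part, or when there is a boundary. The function $u$ is then neither $p$-superharmonic nor $p$-subharmonic. It may have zeros and infinities arbitrarily close to each other, and its size depends on all the obstacles between $x_0$ and $x$.

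We will find the analogue of (\ref{JVbound}) for every open set $\Omega$ and every Radon measure $V$ which does not charge sets of zero capacity. The only assumption on $\sigma$ is that for some $\lambda<1$
\begin{equation}\label{H}
\int|\varphi|^p\,d\sigma\leq\lambda\Bigl(\int|\nabla\varphi|^p\,dx+\int|\varphi|^p\,dV\Bigr),\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}
By Picone's inequality, (\ref{H}) with $\lambda=1$ is necessary for the existence of a positive supersolution; compare \cite[Section 4]{JV}. Note that $\sigma$ may have infinite mass near $\partial\Omega$, as Hardy potentials do.

\subsection{} To state the bounds we truncate both measures by the $p$-capacity:
\begin{equation}\label{stars}
\begin{split}
V^*(E)&=\inf\{\capp(F)+V(E\setminus F):\ F\supset E\setminus\Omega\},\\
\sigma^*(E)&=\inf\{\lambda\capp(F)+\sigma(E\setminus F):\ F\subset\R^n\}.
\end{split}
\end{equation}
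Here all sets are Borel, and the measures are extended by zero outside $\Omega$. Fix a small $\varepsilon>0$, and call an open ball $B$ of radius $r$ \emph{opaque} if $V^*(B)>\varepsilon r^{n-p}$. Put
\begin{equation}\label{rho}
\rho(z)=\inf\{r:\ z\text{ lies in an opaque ball of radius }r\},\qquad d(x,x_0)=\inf\int\frac{ds}{\rho},
\end{equation}
where $\inf\emptyset=\infty$ and the last infimum is over rectifiable curves in $\R^n$ from $x_0$ to $x$. Finally let
\begin{equation}\label{PN}
\begin{split}
P(x,x_0)&=\W^R\sigma^*(x)+\I^R\sigma^*(x_0),\\
N(x,x_0)&=\W^RV^*(x)+\I^RV^*(x_0)+d(x,x_0).
\end{split}
\end{equation}
Our main result is the following. \textit{Every fundamental solution with finite energy away from its pole satisfies}
\begin{equation}\label{mainbound}
c\,G(R)\,e^{cP(x,x_0)-CN(x,x_0)}\leq u(x)\leq C\,G(R)\,e^{CP(x,x_0)-cN(x,x_0)},
\end{equation}
\textit{with positive constants which do not depend on $\Omega$ or $V$, and which depend on $\sigma$ only through an upper bound $\lambda_0<1$ for $\lambda$.} See Theorems \ref{lower} and \ref{upper}.

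When $\Omega=\R^n$ and $V=0$ we have $N=0$ and $\sigma^*=\sigma$, so (\ref{mainbound}) becomes (\ref{JVbound}). When $\sigma=0$, it determines $\log(G(R)/u(x))$ up to multiplicative and additive constants.

\begin{rem}
For $V=0$, the term $\W^RV^*(x)$ is the Wiener integral which governs boundary regularity \cite{Maz,KM}. The integral at the pole has the exponent $1$ in place of $1/(p-1)$. For $p\neq2$, therefore, the points which cannot carry a pole are not the same as the points at which solutions are forced to vanish; see Remark \ref{example}.
\end{rem}

\subsection{} We recall the closest earlier work. For $p=2$ and $V=0$, exponential bounds for the perturbed Green function in terms of the unperturbed one are due to Grigor'yan and Hansen \cite{GH} (from below) and to Frazier, Nazarov and Verbitsky \cite{FNV} (from both sides, for all $\lambda<1$). The upper bound in \cite{FNV} requires a quasi-metric property of the Green function, which restricts the domain. Nonlinear equations with more general data and with distributional potentials are studied in \cite{JV2} and \cite{JMV}.

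For $p=2$, $\sigma=0$ and $\Omega=\R^n$, Shen \cite{Shen} proved bilateral bounds in terms of an Agmon distance, for $V$ satisfying a doubling condition and a scale invariant Kato condition. Mayboroda and Poggi \cite{MP} treated measurable coefficients. Poggi \cite{Pog} obtained upper bounds for more singular $V$ by means of the landscape function. Ancona \cite{Anc} related decay at the boundary to Hardy's inequality. Capacities attached to a measure, and the corresponding Wiener test, go back to Dal Maso and Mosco \cite{DM}. The zeros of solutions and the nonexistence of the Green function of $-\Delta+V$ were studied by Orsina and Ponce \cite{OP}.

The function $\rho$ is a pointwise version of the capacitary radius of Maz'ya and Shubin \cite{MS}. For $V=0$, Hardy inequalities with a weight of this kind, which Maz'ya had asked for, were recently proved in \cite{CXYYZ,CFXYYZ}; see also \cite{Hara}. We need a version which includes $V$, and we prove it by the method of Wannebo \cite{Wan}. It is then used in an argument of Agmon type \cite{Ag}.

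\subsection{} The paper is organized as follows. Section \ref{main} contains the precise statements, and Section \ref{background} collects facts about the energy space and potentials.

In Section \ref{local} we prove the local estimates which take the place of Harnack's inequality and of the Wolff potential estimate. One of them, Lemma \ref{step}, adapts the iteration of \cite{KM} to signed measures. It shows that a substitute for the supremum over a ball decreases, as the ball shrinks, in proportion to the negative part of the measure, up to an error controlled by the positive part.

The lower bound is proved in Section \ref{lowbds}. Since $\rho$ need not vary slowly, an argument is required to turn a curve into a chain of balls. The upper bound occupies Sections \ref{ends} and \ref{agmon}. We first obtain the four potentials, and then use the resulting bound to count the scales at which Agmon's method loses a constant. Section \ref{existence} deals with existence.

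\section{Main results}\label{main}

\subsection{} Let $\A:\R^n\times\R^n\to\R^n$ be measurable in the first variable, and continuous and strictly monotone in the second, with
$$\A(x,\xi)\cdot\xi\geq|\xi|^p,\qquad|\A(x,\xi)|\leq\Lambda|\xi|^{p-1},\qquad\A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi)\quad(t\neq0).$$
We abbreviate $\A(x,\nabla u)$ to $\A(\nabla u)$. Let $V$ and $\sigma$ be nonnegative Radon measures on $\Omega$ which vanish on sets of zero $p$-capacity. We assume throughout that (\ref{H}) holds with $0<\lambda\leq\lambda_0<1$. Set
$$\LL_0u=-\dv\A(\nabla u)+V|u|^{p-2}u,\qquad\LL u=\LL_0u-\sigma|u|^{p-2}u .$$

Let $p^*=np/(n-p)$, and let $D^{1,p}$ be the space of $\varphi\in L^{p^*}(\R^n)$ with $\nabla\varphi\in L^p$. Sobolev functions are always taken to be quasicontinuous. The energy space $X$ consists of those $\varphi\in D^{1,p}$ which vanish quasi-everywhere (q.e.) outside $\Omega$ and satisfy
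$$\E(\varphi)=\int|\nabla\varphi|^p\,dx+\int|\varphi|^p\,dV<\infty .$$

\begin{defn}\label{fund}
A \emph{fundamental solution} of $\LL$ with pole at $x_0\in\Omega$ is a function $u\geq0$ on $\R^n$ with the following properties:
\begin{enumerate}
\item $(1-\eta)u\in X$ whenever $\eta\in C_0^\infty(\R^n)$ equals $1$ near $x_0$;
\item $|\nabla u|^{p-1}\in L^1(dx)$ and $u^{p-1}\in L^1(V+\sigma)$ in a neighborhood of $x_0$;
\item $\LL u=\delta_{x_0}$ in the sense of distributions in $\Omega$.
\end{enumerate}
Its value at $x\neq x_0$ is the upper limit, as $r\to0$, of its averages over $B(x,r)$.
\end{defn}

We fix $\varepsilon\in(0,\varepsilon_0]$, where $\varepsilon_0=\varepsilon_0(n,p,\Lambda)$ is chosen in Section \ref{chains}, and define $P$ and $N$ by (\ref{stars})--(\ref{PN}). Unless indicated otherwise, $c$ and $C$ are positive constants depending only on $n,p,\Lambda,\lambda_0$ and $\varepsilon$.

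\begin{thm}\label{lower}
Let $u$ be a fundamental solution of $\LL$ with pole at $x_0$. For every $x\neq x_0$ with $N(x,x_0)<\infty$,
$$u(x)\geq c\,|x-x_0|^{\frac{p-n}{p-1}}\exp\bigl(cP(x,x_0)-CN(x,x_0)\bigr).$$
\end{thm}

\begin{thm}\label{upper}
Let $u$ be a fundamental solution of $\LL$ with pole at $x_0$. For every $x\neq x_0$ with $P(x,x_0)<\infty$,
$$u(x)\leq C\,|x-x_0|^{\frac{p-n}{p-1}}\exp\bigl(CP(x,x_0)-cN(x,x_0)\bigr).$$
\end{thm}

The hypothesis of the next theorem holds for almost every $x_0\in\Omega$. It is already needed when $\Omega=\R^n$ and $V=0$, as (\ref{JVbound}) shows.

\begin{thm}\label{exist}
Let $x_0\in\Omega$, and suppose that $\I^r\sigma(x_0)<\infty$ for some $r>0$. Then $\LL$ has a fundamental solution with pole at $x_0$ if and only if
\begin{equation}\label{poletest}
\int_0^1\frac{V^*(B(x_0,r))}{r^{n-p}}\frac{dr}r<\infty .
\end{equation}
\end{thm}

\subsection{} Two consequences of Theorems \ref{lower} and \ref{upper} are immediate. The first says where the strong maximum principle fails. The second compares different operators up to the boundary of an arbitrary open set.

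\begin{cor}
a) If $u$ is a fundamental solution and $P(x,x_0)<\infty$, then $u(x)>0$ if and only if $N(x,x_0)<\infty$.

b) Let $\sigma=0$. Let $u_1,u_2$ be fundamental solutions with the same $\Omega$, $V$ and $x_0$, corresponding to two mappings $\A_1,\A_2$. Then $u_1(x)/G(R)\geq c\,(u_2(x)/G(R))^C$ for all $x\neq x_0$.
\end{cor}

\begin{rem}\label{example}
Let $\Omega=\R^n$, $\sigma=0$ and $V=|z|^{-p}\bigl|\log|z|\bigr|^{-a}\chi_{B(0,1/2)}\,dz$, with $a>0$. By Hardy's inequality $V^*$ is comparable to $V$. Also $\rho$ is bounded below. Hence a fundamental solution with pole at $0$ exists exactly when $a>1$, while one with another pole is positive at $0$ exactly when $a>p-1$. For the Laplacian, the points which carry no pole coincide with the common zeros of solutions \cite{OP}. The example shows that this fails for every $p\neq2$.
\end{rem}

\begin{rem}
As in (\ref{JVbound}), the constants in the two exponents differ. Thus (\ref{mainbound}) does not decide between growth and decay when $P$ and $N$ are comparable. We do not treat the endpoint $\lambda=1$, uniqueness, or the Hessian operators of \cite{JV}.
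\end{rem}

\section{Preliminaries}\label{background}

\subsection{Notation} We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. If $B=B(y,r)$, then $tB=B(y,tr)$. Also $A(y,r)=B(y,2r)\setminus B(y,r)$, and $\W=\W^\infty$. For $q>0$ we put $\norm f_{q,E}=(|E|^{-1}\int_E|f|^q)^{1/q}$. By H\"older's inequality,
\begin{equation}\label{PZ}
\norm f_{p^*,E}\leq M\norm f_{p,E}\quad\Longrightarrow\quad\bigl|E\cap\{|f|\geq\tfrac12\norm f_{p,E}\}\bigr|\geq(2M)^{-n}|E| .
\end{equation}
Our hypotheses are invariant under translations and dilations, and we rescale freely.

The set functions $V^*$ and $\sigma^*$ are monotone, subadditive and bounded by $\capp$. Thus the densities
$$\gamma(y,r)=r^{p-n}V^*(B(y,r)),\qquad\pi(y,r)=r^{p-n}\sigma^*(B(y,r))$$
are bounded. Integrals of their powers against $dr/r$ are comparable, up to an additive constant, to sums over geometric sequences of radii. Since $p<n$, subadditivity gives
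\begin{equation}\label{annuli}
\sum_{i=0}^m\gamma(y,2^is)\lesssim1+\sum_{i=0}^{m-1}(2^is)^{p-n}V^*(A(y,2^is)),
\end{equation}
and likewise for $\pi$ and $\sigma^*$.

The capacity $\capp(F)$ is the minimum of $\int|\nabla h|^p$ over $h\in D^{1,p}$ with $h\geq1$ q.e.\ on $F$. The minimizer $h_F$ is $p$-superharmonic, and $0\leq h_F\leq1$. We refer to \cite{HKM} for such basic facts. We will twice use the weighted Poincar\'e inequality \cite{BS}
\begin{equation}\label{BS}
\int_B|f-f_B|^p\,dx\lesssim\int_B\operatorname{dist}(x,\partial B)^p|\nabla f|^p\,dx ,
\end{equation}
where $f_B$ is the mean of $f$ over the ball $B$.

\subsection{} The following is the global form of the estimate in \cite{KM}.

\begin{thm}[\cite{KM}]\label{KM}
If $H$ is $\A$-superharmonic in $\R^n$, $\inf H=0$ and $-\dv\A(\nabla H)=\omega$, then $H\approx\W\omega$.
\end{thm}

Such an $H$ exists for every finite $\omega\geq0$ \cite{Kil}. In particular, for each $y$ there is a function $\Gamma_y\approx G(|\cdot-y|)$ which is $\A$-superharmonic, and $\A$-harmonic off $y$. If $\omega$ has compact support and $\W\omega\leq M$, then $\omega\in(D^{1,p})^*$ by Wolff's inequality \cite{HW}, and we may take $H\in D^{1,p}$. Testing with $|\varphi|^p(H+M)^{1-p}$ then gives
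\begin{equation}\label{trace}
\int|\varphi|^p\,d\omega\lesssim M^{p-1}\int|\nabla\varphi|^p\,dx .
\end{equation}

\begin{lem}\label{frostman}
For every bounded Borel set $E$ there is a finite measure $\omega\leq\chi_E\sigma$ with $\W\omega\lesssim1$ and $\omega(E)\gtrsim\sigma^*(E)$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be the restrictions of $\chi_E\sigma$ to a compact exhaustion of $\Omega$. Let $h_k$ minimize $\int|\nabla h|^p+\int|1-h|^pd\sigma_k$ over $D^{1,p}$. The minimum $e_k$ increases with $k$ and is at most $\capp(E)$. We have $0\leq h_k\leq1$ and $-\Delta_ph_k=\omega_k:=(1-h_k)^{p-1}\sigma_k$. Hence $\W\omega_k\lesssim1$, and $\omega_k(E)=\int h_k\,d\omega_k+\int(1-h_k)\,d\omega_k=e_k$. A weak limit $h$ of the $h_k$ satisfies $\int|\nabla h|^p+\int_E|1-h|^pd\sigma\leq\lim e_k$. The choice $F=\{h>1/2\}$ gives $\sigma^*(E)\leq2^p\lim e_k$. Take $\omega=\omega_k$ with $k$ large.
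\end{proof}

\subsection{}\label{comparison} By truncation and mollification, $C_0^\infty(\Omega)$ is dense in $X$. So (\ref{H}) holds on $X$. If $\varphi\in X$, $\psi\in D^{1,p}$ and $|\psi|\leq C|\varphi|$, then $\psi\in X$.

Let $D\subset\R^n$ be open; it need not lie in $\Omega$. We say that $\LL_0u=\omega$ \emph{in $D$} if $\eta u\in X$ for all $\eta\in C_0^\infty(D)$, and the equation holds against all $\varphi\in X$ with compact support in $D$. A \emph{solution in $D$} is a function $u\geq0$ with $\LL_0u=u^{p-1}\sigma$ in $D$. If $D$ is the complement of a point or of a closed ball, and $\eta$ may also be constant near infinity, we call $u$ an \emph{exterior solution}. In this case every $\varphi\in X$ which vanishes near $\R^n\setminus D$ is a test function. A fundamental solution is an exterior solution in $\R^n\setminus\{x_0\}$.

A \emph{supersolution} is an a.e.\ finite function $u\geq0$ such that $\min(u,s)\in X$ for all $s>0$, and
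$$\langle\LL_0u,\varphi\rangle\geq\int u^{p-1}\varphi\,d\sigma$$
for every bounded $\varphi\geq0$ in $X$ which vanishes on some set $\{u\geq s\}$. If this holds with $0$ on the right, we call $u$ an \emph{$\LL_0$-supersolution}.

The operator $\LL_0$ is monotone and coercive on $X$. Given $0\leq\psi\in X$ and $0\leq\omega\in X^*$, there is therefore a $v\in X$ with $v\geq\psi$ on $\supp\psi$, such that $\langle\LL_0v-\omega,\varphi-v\rangle\geq0$ for all $\varphi\in X$ satisfying the same constraint. We call $v$ the solution with \emph{obstacle $\psi$ and source $\omega$}. It satisfies $v\geq0$ and $\LL_0v\geq\omega$, with equality off $\supp\psi$. Taking $\varphi=\min(v,U)$ gives the comparison principle: $v\leq U$ whenever $U\geq\psi$ and $\LL_0U\geq\omega$ against $(v-U)_+$. In particular, if $\psi=0$ and $\omega$ is as in (\ref{trace}), then $v\lesssim\W\omega$.

\begin{lem}\label{kato}
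Let $u\geq0$ satisfy $\LL_0u=\omega\geq0$ in $D$, and let $\Theta\geq0$ be $\A$-harmonic in $D$. Suppose that $\nu^+=\chi_{\{u>\Theta\}}\omega$ is locally finite in $D$. Then $w=\max(u,\Theta)$ satisfies
\begin{equation}\label{signed}
-\dv\A(\nabla w)=\nu^+-\nu^-
\end{equation}
as distributions in all of $D$, where $\nu^-\geq\chi_{\{u>\Theta\}}u^{p-1}V$ is a Radon measure.
\end{lem}

\begin{proof}
Let $0\leq\varphi\in C_0^\infty(D)$. Test the equations for $u$ and $\Theta$ with the function $\varphi\min((u-\Theta)_+/\delta,1)\in X$ and subtract. Discard the term which is nonnegative by monotonicity, and let $\delta\to0$. This gives
\[
\int\A(\nabla w)\cdot\nabla\varphi+\int_{\{u>\Theta\}}\varphi u^{p-1}dV\leq\int\varphi\,d\nu^+.\qedhere
\]
\end{proof}

Whenever (\ref{signed}) appears, $\nu^\pm$ are nonnegative Radon measures which do not charge sets of zero capacity. They need not be mutually singular. Bounded compactly supported $W^{1,p}$ functions are then admissible test functions.

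\begin{lem}\label{loss}
Suppose that $\LL_0v=\omega\geq0$ and $0\leq v\leq M$ in $2B$, and that $\W(\chi_{2B}\omega)\leq M$. Then $-\dv\A(\nabla v)=\omega-\nu$ in $2B$, where $\nu\geq0$ and $\nu(B)\lesssim M^{p-1}V^*(B)$.
\end{lem}

\begin{proof}
Lemma \ref{kato} with $\Theta=0$ gives $\nu\geq0$, and $\nu=v^{p-1}V$ in $\Omega$. Let $B\setminus\Omega\subset F\subset B$. Then $\nu(B\setminus F)\leq M^{p-1}V(B\setminus F)$. Let $\varphi$ be the product of $h_F$ and a cutoff which equals $1$ on $B$ and is supported in $2B$. By Sobolev's inequality, $\int|\nabla\varphi|^p\lesssim\capp(F)$. Test with $\varphi^p(2M-v)^{1-p}$. Young's inequality and (\ref{trace}) give $M^{1-p}\nu(F)\lesssim\int|\nabla\varphi|^p$.
\end{proof}

\section{Local estimates}\label{local}

\subsection{} We begin with De Giorgi's iteration, stopped at the level of an error term. In the next two lemmas $D$ is an open ball or annulus of unit size, and $D'\subset D$ is a concentric closed one. Constants may depend on $D$, $D'$ and $C_1$. By $\eta$ we denote an arbitrary Lipschitz function with compact support in $D$ and $0\leq\eta\leq1$.

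\begin{lem}\label{DG}
There is $c_1>0$ with the following property. Suppose that $\int_D(f-1)_+^p\leq c_1$, and that for all $t\in[1,2]$ and all $\eta$
$$\int|\nabla(\eta(f-t)_+)|^p\leq C_1(1+\norm{\nabla\eta}_\infty)^p\Bigl(\int_{\supp\eta}(f-t)_+^p+\delta\Bigr).$$
Then $\int_{D'}(f-2)_+^p\leq\delta$.
\end{lem}

\begin{proof}
Let $D_i$ shrink geometrically from $D$ to $D'$, and put $Y_i=\int_{D_i}(f-2+2^{-i})_+^p$. If some $Y_i\leq\delta$, we are done. Otherwise the inequalities of Sobolev and Chebyshev give $Y_{i+1}\leq C^{i+1}Y_i^{1+p/n}$ for all $i$. Then $Y_i\to0$ if $c_1$ is small.
\end{proof}

\begin{lem}\label{positive}
Suppose that $f\geq0$, that $|D'\cap\{f\geq1\}|\geq\theta>0$, and that for all $s\in(0,1]$ and all $\eta$
\begin{equation}\label{DGminus}
\int|\nabla(\eta(s-f)_+)|^p\leq C_1\Bigl(\int(s-f)_+^p|\nabla\eta|^p+\delta\Bigr).
\end{equation}
Then $\capp(D'\cap\{f<c_\theta\})\leq C_\theta\delta$.
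\end{lem}

\begin{proof}
Let $m$ be a large integer depending on $\theta$. We may assume that $\delta\leq2^{-mp}$. Put
$$g=\frac1m\sum_{i=1}^m\min\bigl(2^i(2^{1-i}-f)_+,1\bigr).$$
The gradients of the summands live on disjoint sets. So (\ref{DGminus}) gives $\int_{D''}|\nabla g|^p\lesssim m^{1-p}$ on an intermediate set $D''$. Now $g=0$ on $\{f\geq1\}$ and $g=1$ on $\{f\leq2^{-m}\}$. By Poincar\'e's inequality, $|D''\cap\{f\leq2^{-m}\}|\leq C_\theta m^{1-p}$. For large $m$, Lemma \ref{DG} therefore applies to $3-2^{m+1}f$ in $D''$. It gives $\int(2^{-m-1}-f)_+^p\leq\delta$ over a neighborhood of $D'$. One more use of (\ref{DGminus}) proves the lemma with $c_\theta=2^{-m-2}$.
\end{proof}

\begin{cor}\label{harnack}
Let $u$ be an $\LL_0$-supersolution and $B=B(y,r)$. If $|B\cap\{u\geq t\}|\geq\theta|B|$, then
$$\capp(B\cap\{u<c_\theta t\})\leq C_\theta V^*(2B),\qquad|B\cap\{u<c_\theta t\}|\leq C_\theta\gamma(y,2r)|B| .$$
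The constants depend only on $n,p,\Lambda$ and $\theta$.
\end{cor}

\begin{proof}
Let $r=t=1$. Take $F\supset2B\setminus\Omega$, and put $\delta=\capp(F)+V(2B\setminus F)$ and $f=u+h_F$. For $s\leq1$, the function $\eta^p(s-f)_+$ vanishes q.e.\ on $F\cup\{u\geq1\}$, and so it is an admissible test function. The term containing $V$ is at most $V(2B\setminus F)$. Young's inequality gives (\ref{DGminus}) in $2B$. Since $\capp\{h_F>c\}\leq c^{-p}\delta$, the first assertion follows from Lemma \ref{positive}. The second follows from the first by Sobolev's inequality.
\end{proof}

\subsection{} Fix $\beta_0>0$ so small that
$$q:=(1+\beta_0)(p-1)<p\qquad\text{and}\qquad q<q_1:=\frac{n(p-1-\beta_0)}{n-p}.$$

Let $u$ be a solution in $D$. Let $\xi\geq0$ be a bounded Sobolev function with compact support in $D$ and $u\nabla\xi\in L^p$. Testing with $\xi^pu$ and using (\ref{H}), we get
$$\int\xi^p|\nabla u|^p+\int\xi^pu^p\,dV\leq\lambda\E(\xi u)+p\Lambda\int|\xi\nabla u|^{p-1}u|\nabla\xi| .$$
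Since $\lambda\leq\lambda_0<1$, Young's inequality yields
\begin{equation}\label{cacc}
\E(\xi u)\lesssim\int u^p|\nabla\xi|^p .
\end{equation}
For an exterior solution, $\xi$ may be constant near infinity. By Sobolev's inequality, and the usual self-improvement of weak reverse H\"older inequalities,
\begin{equation}\label{RH}
\norm u_{p^*,\frac34B}\lesssim\norm u_{q,B}\qquad(B\subset D).
\end{equation}

The point of the next estimate is that it is linear in $\sigma^*(B)$ and does not involve $V$.

\begin{lem}\label{key}
There is a constant $C_0$ such that, if $u$ is a solution in a ball $B$ and $T=C_0\norm u_{q,B}$, then
$$\int_{\frac12B\cap\{u>T\}}|\nabla u|^p\,dx+\int_{\frac12B}u^p\,d\sigma\lesssim T^p\sigma^*(B).$$
\end{lem}

\begin{proof}
Let $B$ have radius $1$. Take $F\subset B$ and put $\delta=\lambda\capp(F)+\sigma(B\setminus F)$. Let $t>0$ and $z=(u-t)_+$, and let $0\leq\eta\leq1$ be a Lipschitz cutoff in $B$. Test with $\eta^pz$, and use the inequality $u^{p-1}z\leq(1+a)z^p+C_a\min(u,t)^p$ with $(1+a)\lambda_0<1$. As in (\ref{cacc}) we obtain
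\begin{equation}\label{key1}
\E(\eta z)\lesssim\int z^p|\nabla\eta|^p+J,\qquad J=\int\eta^p\min(u,t)^p\,d\sigma .
\end{equation}

Let $g=(1+m^{-1}\log h_F)_+$, where $m\geq1$. Then $g=1$ q.e.\ on $F$, and $\int|\nabla g|^p\leq e^{mp}\capp(F)$. The logarithmic Caccioppoli inequality for the $p$-superharmonic function $h_F$ gives
$$\int|\varphi|^p|\nabla g|^p\lesssim m^{-p}\int|\nabla\varphi|^p,\qquad\varphi\in D^{1,p}.$$
By (\ref{H}), (\ref{cacc}) with $\xi=\eta g$, and the bound $u\leq t+z$,
\begin{align*}
J&\leq t^p\sigma(B\setminus F)+\lambda\E(\eta gu)\\
&\lesssim t^p\sigma(B\setminus F)+\lambda t^p\int|\nabla(\eta g)|^p+\int z^p|\nabla\eta|^p+m^{-p}\E(\eta z).
\end{align*}
Fix $m$ so large that the last term can be absorbed by means of (\ref{key1}). Then
\begin{equation}\label{key2}
\E(\eta z)+J\lesssim(1+\norm{\nabla\eta}_\infty)^p\Bigl(\int_{\supp\eta}z^p+t^p\delta\Bigr).
\end{equation}
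By (\ref{RH}), Lemma \ref{DG} applies to $2u/T$ in $\frac34B$ if $C_0$ is large. It gives $\int_{\frac58B}(u-T)_+^p\lesssim T^p\delta$. Now use (\ref{key2}) with $t=T$, and note that $\int\eta^pu^p\,d\sigma\lesssim\E(\eta z)+J$.
\end{proof}

\subsection{} We turn to equation (\ref{signed}). For a ball $B$ of radius $r$ put
$$k^\pm(B)=\bigl(r^{p-n}\nu^\pm(B)\bigr)^{1/(p-1)}.$$
Part a) of the next lemma is essentially the basic estimate of \cite{KM}. Part b) is a version of Moser's weak Harnack inequality.

\begin{lem}\label{moser}
Let $w\in W^{1,p}(B)$ satisfy (\ref{signed}) in $B$. Let $t\in\R$ and $M=\norm{(w-t)_+}_{q,B}+k^+(B)$.

a) We have $\norm{(w-t)_+}_{q_1,\frac12B}\lesssim M$.

b) If $|B\cap\{w\geq t\}|\geq\theta|B|$, then $\norm{w-t}_{q,\frac12B}+k^-(\frac12B)\leq C_\theta M$.
\end{lem}

\begin{proof}
Normalize so that $B=B(0,1)$, $t=0$ and $M\leq1$. Let $\psi:\R\to[0,2]$ be nondecreasing and Lipschitz. Testing with $\eta^p\psi(w)$ gives
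\begin{equation}\label{psi}
\int\eta^p\psi'(w)|\nabla w|^p\lesssim1+\int_{\{\psi(w)>0\}}|\nabla\eta|^p\psi(w)^p\psi'(w)^{1-p}.
\end{equation}
Take first $\psi_0(w)=1-(1+w_+)^{-\beta_0}$. The last integrand is then $\lesssim|\nabla\eta|^p(1+w_+)^q$. Thus $(1+w_+)^{(p-1-\beta_0)/p}$ is bounded in $W^{1,p}(\frac34B)$, and a) follows from Sobolev's inequality.

Next take $\psi(w)=\psi_0(w)+(1+w_-)^{-\beta}$, where $\beta_0\leq\beta<p-1$. With $s=p-1-\beta$ and $f_s=(1+w_-)^{s/p}$, inequality (\ref{psi}) gives
\begin{equation}\label{fs}
\int\eta^p|\nabla f_s|^p\lesssim s^p(1+\norm{\nabla\eta}_\infty)^p\Bigl(1+\int_{\supp\eta}f_s^p\Bigr).
\end{equation}
Choose $\eta=1-|x|$. Since $f_s=1$ on a set of measure at least $\theta|B|$, (\ref{BS}) yields $\int_B(f_s-1)^p\leq C_\theta s^p(1+\int_Bf_s^p)$. Hence $\int_Bf_s^p\lesssim1$ for some $s=s(\theta)>0$.

Each application of (\ref{fs}) and Sobolev's inequality multiplies the exponent by $n/(n-p)$. After finitely many steps we reach $s=p-1-\beta_0$. Together with the first paragraph, this gives
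$$\int_{\frac34B}(1+|w|)^{q_1}+\int_{\frac34B}|\nabla w|^p(1+|w|)^{-1-\beta_0}\leq C_\theta .$$
By H\"older's inequality and the definition of $q$, we get $\int_{\frac34B}|\nabla w|^{p-1}\leq C_\theta$. Testing (\ref{signed}) with a cutoff now gives $\nu^-(\frac12B)\leq C_\theta$.
\end{proof}

As a substitute for the supremum of $w$ over $B$ we use
$$Q(w,B)=\min_{t\in\R}\bigl(t+K\norm{(w-t)_+}_{q,B}\bigr),$$
where the large constant $K\geq2+2^{1/q}$ is fixed in the next proof. This quantity is monotone in $w$. By Chebyshev's inequality, $w\leq Q(w,B)$ on at least half of $B$. If $w\geq0$, then $Q(w,B)\approx\norm w_{q,B}$.

\begin{lem}\label{step}
Let $w\in L^q(B)\cap W^{1,p}(\frac12B)$ satisfy (\ref{signed}) in $\frac12B$. For every $t\in\R$,
$$Q(w,\tfrac14B)\leq t+\tfrac45K\norm{(w-t)_+}_{q,B}+Ck^+(\tfrac12B)-c\bigl(\norm{w-t}_{q,\frac14B}+k^-(\tfrac14B)\bigr).$$
In particular,
\begin{equation}\label{stepeq}
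Q(w,\tfrac14B)\leq Q(w,B)+Ck^+(\tfrac12B)-ck^-(\tfrac14B).
\end{equation}
\end{lem}

\begin{proof}
Write $k=k^+(\frac12B)$ and $Y=\norm{(w-t)_+}_{q,B}$. For a level $s$, let $M$ be any number exceeding $2^{-n/q}(\norm{(w-s)_+}_{q,\frac12B}+k)$. By Lemma \ref{moser} a), if $K$ is large,
$$\norm{(w-s-\tfrac12KM)_+}_{q,\frac14B}^q\leq(\tfrac12KM)^{q-q_1}(CM)^{q_1}\leq(M/4)^q .$$
Hence
\begin{equation}\label{step1}
Q(w,\tfrac14B)\leq s+\tfrac34K2^{-n/q}\bigl(\norm{(w-s)_+}_{q,\frac12B}+k\bigr).
\end{equation}
With $s=t$ this gives
\begin{equation}\label{step2}
Q(w,\tfrac14B)\leq t+\tfrac34KY+Ck .
\end{equation}

Let $\theta$ be small. Choose $t_1$ with $|\frac12B\cap\{w>t_1\}|\leq\theta|\frac12B|\leq|\frac12B\cap\{w\geq t_1\}|$, and put $b=(t-t_1)_+$. If $b>0$, then $(w-t_1)_+\leq b\chi_{\{w>t_1\}}+(w-t)_+$. So if $\theta$ is small in terms of $K$, then (\ref{step1}) with $s=t-b$ gives
\begin{equation}\label{step3}
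Q(w,\tfrac14B)\leq t-b/2+C(Y+k).
\end{equation}
A convex combination of (\ref{step2}) and (\ref{step3}), with a small weight on the latter, gives
$$Q(w,\tfrac14B)\leq t+\tfrac45KY+Ck-c(Y+b).$$
Finally, Lemma \ref{moser} b) at the level $t-b$ shows that $\norm{w-t}_{q,\frac14B}+k^-(\frac14B)\lesssim Y+b+k$.
\end{proof}

\subsection{}\label{fluxsec} Given a center $y$, let $\eta_r$ be the radial piecewise linear cutoff which equals $1$ on $B(y,r)$ and $0$ off $B(y,2r)$. For an exterior solution $u$ put
$$\alpha(r)=\frac{\norm u_{p,A(y,r)}}{G(r)},\qquad\Phi(u,r)=\int\A(\nabla u)\cdot\nabla\eta_r\,dx .$$
From (\ref{cacc}) with $\xi=1-\eta_r$ and Sobolev's inequality we get, for $r'\geq2r$,
\begin{equation}\label{ext}
\norm u_{p^*,A(y,r')}\lesssim\Bigl(\frac r{r'}\Bigr)^{\frac{n-p}p}\norm u_{p,A(y,r)},\qquad
\frac1r\int_{A(y,2r)}|\nabla u|^{p-1}\lesssim\alpha(r)^{p-1}.
\end{equation}

\begin{lem}\label{pole}
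Let $u$ be as in Definition \ref{fund}, but with $\LL u=a\delta_{x_0}$ for some $a\in\R$. Then $u$ is a supersolution, and with $y=x_0$,
$$a\lesssim\liminf_{r\to0}\alpha(r)^{p-1}\leq\limsup_{r\to0}\alpha(r)^{p-1}\lesssim a_+ .$$
\end{lem}

\begin{proof}
For small $r$, test with $(\eta_{2r}-\eta_{r/2})^p(s-u)_+$ to get
$$\int_{A(x_0,r)\cap\{u<s\}}|\nabla u|^p\lesssim s^pr^{n-p}+s\int_{B(x_0,4r)\setminus B(x_0,r/2)}u^{p-1}dV .$$
Summing over dyadic $r$ shows that $\min(u,s)\in X$. Suppose that $\varphi\in X$ is bounded and that, near $x_0$, it vanishes on $\{u\geq s\}$. Test with $(1-\eta_r)\varphi$ and let $r\to0$. Since $\norm{\nabla\eta_r}_{L^p}\to0$, we obtain $\langle\LL u,\varphi\rangle=0$. Thus $u$ is a supersolution.

Let $b>a_+$. Fix a small $r$ with $a+\int\eta_ru^{p-1}d\sigma<b$, and put $f_s=\min((u-s)_+,s)/s$. By what we have just shown, $\langle\LL u,\eta_rf_s\rangle=\langle\LL u,\eta_r\rangle=a$. Hence for all large $s$
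$$s^{p-1}\int_{B(x_0,r)}|\nabla f_s|^p\leq a+\int\eta_ru^{p-1}d\sigma+\Lambda\int_{\{u>s\}}|\nabla u|^{p-1}|\nabla\eta_r|\leq b .$$
The Sobolev--Poincar\'e inequality gives $|B(x_0,r)\cap\{u>2s\}|\lesssim(bs^{1-p})^{n/(n-p)}$ for $s\geq s_0$. As $q<n(p-1)/(n-p)$, it follows that $\norm u_{q,B(x_0,t)}\lesssim s_0+b^{1/(p-1)}G(t)$ for $t\leq r$. With (\ref{RH}) this proves the upper estimate. The lower one follows from (\ref{ext}), because $\Phi(u,r)\to a$ as $r\to0$.
\end{proof}

\section{Lower bounds for supersolutions, the proof of Theorem \ref{lower}}\label{lowbds}

In this section $u$ is a supersolution, and $\med(y,r)$ is its median on $B(y,r)$. That is, $\med(y,r)$ is the largest $t$ such that $u\geq t$ on at least half of the ball.

\subsection{} We first consider a range of scales on which the Wiener integral is small. Even there, $u$ may be enormous inside thin tubes with absorbing walls. For this reason we compare it with bounded auxiliary functions.

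\begin{lem}\label{blocks}
There is $\tau>0$ such that the following holds for $y\in\R^n$ and $0<s\leq r$.

a) If $\int_s^{64r}\gamma(y,t)^{\frac1{p-1}}\frac{dt}t\leq\tau$, then
$$\med(y,s)\gtrsim\Bigl(1+\int_s^r\pi(y,t)^{\frac1{p-1}}\frac{dt}t\Bigr)\med(y,r).$$

b) If $\int_s^{64r}\gamma(y,t)\frac{dt}t\leq\tau$, then
$$\frac{\med(y,r)}{G(r)}\gtrsim\Bigl(1+\int_s^r\pi(y,t)\frac{dt}t\Bigr)^{\frac1{p-1}}\frac{\med(y,s)}{G(s)}.$$
\end{lem}

\begin{proof}
Let $y=0$. In both cases $\gamma(0,t)$ is uniformly small for $s\leq t\leq32r$. By Corollary \ref{harnack}, medians at comparable radii are comparable. So we may assume that $r/s$ is a power of $4$.

\emph{Proof of a).} Let $r_i=4^{-i}r$, $B_i=B(0,r_i)$ and $s=r_m$, and normalize $\med(0,r)=1$. Let $v$ be the solution with source $0$ and obstacle $\eta\min(u,1)$. Here $\eta$ is a cutoff supported in $B_0\setminus\frac12B_0$ which equals $1$ on a fixed smaller annulus. By comparison, $v\leq\min(u,1)$.

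Apply Corollary \ref{harnack} to $u$ and then to $v$. It gives $c_2>0$ such that the proportion of $B_0$ on which $v<c_2$ tends to zero with $\tau$. Thus $Q(-v,B_1)\leq-c_2/2$ for small $\tau$. By Lemma \ref{loss}, and (\ref{stepeq}) applied to $-v$,
$$Q(-v,B_i)\leq-c_2/2+C\tau\leq-c_2/4,\qquad1\leq i\leq m .$$
Hence $\med(0,r_i)\geq c_2/4$. By Corollary \ref{harnack} there is $c_3>0$ with
\begin{equation}\label{lowa}
\capp(B_i\cap\{u<c_3\})\lesssim V^*(2B_i),\qquad0\leq i\leq m .
\end{equation}

For $i<m$, let $\omega_i$ be given by Lemma \ref{frostman} for the set $(B_i\setminus B_{i+1})\cap\{u\geq c_3\}$. Put
$$\omega=c_3^{p-1}\sum_{i<m}\omega_i\leq u^{p-1}\sigma,\qquad S=\sum_{i<m}\bigl(r_i^{p-n}\omega(B_i)\bigr)^{\frac1{p-1}} .$$
Each term of $S$ is bounded. By (\ref{lowa}) and subadditivity, $\sigma^*(B_i)\lesssim\omega(B_i)+V^*(2B_i)+r_m^{n-p}$. So the integral in the conclusion of a) is $\lesssim1+S$.

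A ball $B(z,t)$ with $t<|z|/2$ meets a bounded number of the annuli $B_i\setminus B_{i+1}$, and one with $t\geq|z|/2$ lies in $B(0,3t)$. Therefore $\W\omega\lesssim1+S$ everywhere. The solution $v'$ with source $\omega$ and no obstacle thus satisfies $v'\lesssim1+S$ and $v'\leq u$. We have $Q(-v',B_0)\leq0$, so Lemma \ref{loss} and (\ref{stepeq}) give
$$Q(-v',B_m)\leq C\tau(1+S)-cS+C .$$
For small $\tau$ this yields $\med(0,s)\geq cS-C$. Together with $\med(0,s)\geq c_2/4$, it proves a).

\emph{Proof of b).} Let $s=1$, $r_i=2^i$, $r=r_m$ and $A_i=A(0,r_i)$, and normalize $\med(0,1)=1$. We will use the following observation twice.

\smallskip
$(*)$ Let $i\leq m$. Suppose that $\LL_0v=0$ and $0\leq v\leq\min(u,MG(r_i))$ in $\{r_i<|z|<8r_i\}$, and that $\Phi(v,2r_i)\gtrsim M^{p-1}$. Then $\med(0,r_i)\gtrsim MG(r_i)$.
\smallskip

Indeed, by Caccioppoli's inequality the $L^p$ mean of $v$ over this annulus is $\gtrsim MG(r_i)$. So (\ref{PZ}) and Corollary \ref{harnack} apply.

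Let $v$ be the solution with source $0$ and obstacle $\eta_1\min(u,1)$. Comparison gives $v\leq\min(u,1,C\Gamma_0)$. By Corollary \ref{harnack} there is $c_4>0$ with $|B(0,16)\cap\{v<c_4\}|\lesssim\tau$. Testing with $(1-\eta_4)\min(v,c_4)/c_4$, we find that
$$\Phi(v,4)\geq\frac1{c_4}\int_{|z|>8}|\nabla\min(v,c_4)|^p-C\int_{A(0,4)\cap\{v<c_4\}}|\nabla v|^{p-1}\geq c-C\tau^{1/p}.$$
Here we used Sobolev's inequality in $\{|z|>8\}$ for the first term, and the inequalities of H\"older and Caccioppoli for the second.

Covering $A_i$ by balls and using Lemma \ref{loss}, we see that $\nu=\dv\A(\nabla v)$ satisfies $\nu(A_i)\lesssim\gamma(0,r_{i+2})$ for $i\geq2$. Hence for $1\leq i\leq m$
$$\Phi(v,2r_i)=\Phi(v,4)-\int(\eta_{2r_i}-\eta_4)\,d\nu\geq\Phi(v,4)-C\tau\gtrsim1 .$$
By $(*)$, $\med(0,r_i)\gtrsim G(r_i)$ for $i\leq m$. By Corollary \ref{harnack}, $\capp(A_i\cap\{u<c_5G(r_i)\})\lesssim V^*(B(0,r_{i+2}))$ for some $c_5>0$.

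For $0\leq i<m$, let $\omega_i$ be given by Lemma \ref{frostman} for $A_i\cap\{u\geq c_5G(r_i)\}$. Put
$$\omega=c_5^{p-1}\sum_{i<m}r_i^{p-n}\omega_i\leq u^{p-1}\sigma,\qquad S=\omega(\R^n).$$
By (\ref{annuli}), $\int_1^r\pi(0,t)\,dt/t\lesssim1+S$. Since $\omega(A_i)\lesssim1$, splitting the radii as in a) gives $\W\omega\lesssim1$ and $\W\omega(z)\lesssim(1+S)^{1/(p-1)}G(|z|)$.

The solution $v'$ with source $\omega$ obeys the same two bounds, and $v'\leq u$. By Lemma \ref{loss}, its measure $\nu$ satisfies $\nu(B(0,1))\lesssim1$ and $\nu(A_i)\lesssim(1+S)\gamma(0,r_{i+2})$. Thus
$$\Phi(v',2r)=S-\int\eta_{2r}\,d\nu\geq S-C-C\tau(1+S).$$
If $S$ is large, $(*)$ gives $\med(0,r)\gtrsim S^{1/(p-1)}G(r)$. This proves b).
\end{proof}

\subsection{}\label{chains} Put $\tilde\rho=\rho/10$. This function is upper semicontinuous. Call a pair $(y,s)$ \emph{admissible} if $\tilde\rho(y)\geq s$; in that case $B(y,8s)$ is not opaque. By Corollary \ref{harnack} we may fix $\varepsilon_0$ so small that, for admissible $(y,s)$,
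\begin{equation}\label{onestep}
\med(y',s')\approx\med(y,s)\qquad\text{if }|y-y'|\leq2s\text{ and }s/2\leq s'\leq2s .
\end{equation}
A move between two admissible pairs which are related in this way will be called a \emph{step}.

\begin{lem}\label{chain}
Let $(y,s)$ and $(y',s)$ be admissible. Suppose that $y$ and $y'$ are joined by a curve along which $1/\tilde\rho$ has integral $\ell<\infty$. Then the two pairs are joined by at most $C(1+\ell+\log_+(|y-y'|/s))$ steps.
\end{lem}

\begin{proof}
Let $z:[a,b]\to\R^n$ be the curve, parametrized by arc length, and put $\varrho(t)=\tilde\rho(z(t))$. We first show that
\begin{equation}\label{chain1}
C\bigl(1+\ell+(b-a)/s\bigr)\quad\text{steps suffice.}
\end{equation}
We may assume that $b-a>s$. Let $s_i=2^{-i}s$, and call $(a,b)$ the gap of generation $0$. For $i\geq1$, the gaps of generation $i$ are the components of the open set $\{\varrho<s_i\}$ which are longer than $s_i$. At their endpoints $\varrho\geq s_i$. The integral of $1/\varrho$ over each of them exceeds $1$. By absolute continuity of the integral, there are no gaps of large generation.

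To cross a gap $I$ of generation $i$, step down from the radius $s_i$ to $s_{i+1}$, advance through points of $\bar I\cap\{\varrho\geq s_{i+1}\}$, and step up at the end. This takes $\lesssim|I|/s_i$ steps, apart from the gaps of generation $i+1$ in $I$, which are crossed recursively. The total number of steps is at most a constant times
$$\frac{b-a}s+\sum_{i\geq1}\frac{|\{\varrho<s_i\}|}{s_i}\leq\frac{b-a}s+2\ell .$$
This proves (\ref{chain1}).

Now let $a_k$ and $b_k$ be the first and last times at which $\varrho\geq2^ks$, for as long as such times exist. Thus $a_0=a$ and $b_0=b$. Let $\ell_k$ be the integral of $1/\varrho$ over $[a_k,a_{k+1}]\cup[b_{k+1},b_k]$. This set has length at most $2^{k+1}s\ell_k$. By (\ref{chain1}), we can pass from $(z(a_k),2^ks)$ to $(z(a_{k+1}),2^{k+1}s)$ in $\lesssim1+\ell_k$ steps, and likewise at the other end.

The numbers $e_k=|z(a_k)-z(b_k)|/(2^ks)$ satisfy $e_{k+1}\leq e_k/2+\ell_k$. Hence $e_k\leq2^{-k}e_0+\delta_k$, where $\sum\delta_k\leq2\ell$. So $e_k>1$ for at most $C(1+\ell+\log_+e_0)$ values of $k$. Stop at the first $k$ for which $e_k\leq1$ or $a_{k+1}$ does not exist. In the first case, one step joins the two ends. In the second, $b_k-a_k\leq2^{k+1}s\ell$, and (\ref{chain1}) joins them in $\lesssim1+\ell$ steps.
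\end{proof}

\subsection{}\label{scales} We index the scales around $x_0$ and $x$ by a single integer. Let $r_j=2^{-|j|}R/8$, and put
\begin{align*}
y_j&=x_0,& G_j&=G(r_j),& P_j&=\pi(x_0,r_j),& N_j&=\gamma(x_0,64r_j)&&(j\leq0),\\
y_j&=x,& G_j&=G(r_0),& P_j&=\pi(x,r_j)^{\frac1{p-1}},& N_j&=\gamma(x,64r_j)^{\frac1{p-1}}&&(j\geq1).
\end{align*}
The numbers $P_j$ and $N_j$ are bounded. With $P=P(x,x_0)$ and $N=N(x,x_0)$,
$$1+\sum_jP_j\approx1+P,\qquad1+\sum_jN_j+d(x,x_0)\approx1+N .$$

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{pole}, $u$ is a supersolution. Put $\beta_j=\med(y_j,r_j)/G_j$. Take a curve from $x_0$ to $x$ with $\int ds/\tilde\rho\lesssim1+N$.

For $j\leq0$, consider the arc between the first times at which the distance to $x_0$ equals $r_j/2$ and $r_j$. For $j\geq1$, consider the arc between the last times at which the distance to $x$ equals $r_j$ and $r_j/2$. These arcs do not overlap, and they occur in the order of their indices. The $j$-th arc lies in $\overline B(y_j,r_j)$ and has length at least $r_j/2$.

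Let $\tau'$ be a small multiple of $\tau$. Call $j$ regular if $j\neq0,1$, if $N_j\leq\tau'$, and if the integral of $1/\tilde\rho$ over the $j$-th arc is less than $1/2$. That arc then contains a point $z_j$ such that $(z_j,r_j)$ is admissible. By (\ref{onestep}), $\med(z_j,r_j)\approx\med(y_j,r_j)$. There are $\lesssim1+N$ irregular indices. The regular ones can be split into $\lesssim1+N$ intervals, on each of which $\sum N_j\leq2\tau'$.

Lemma \ref{blocks} applies to any indices $j<k$ in one of these intervals. It shows that $\beta_k\gtrsim\beta_j$, and that $\beta_k\geq2\beta_j$ once $\sum_{i=j}^kP_i$ exceeds a suitable constant. Subdividing $[j,k]$ accordingly, we get
$$\beta_k\gtrsim\beta_j\exp\Bigl(c\sum_{i=j}^kP_i\Bigr).$$
Next let $j$ be the last index of one interval and $k$ the first index of the next. Let $\ell_{jk}$ be the integral of $1/\tilde\rho$ along the curve from $z_j$ to $z_k$. The quantities $r_j$, $r_k$ and $|z_j-z_k|$ are all $\lesssim2^{k-j}\min(r_j,r_k)$. So Lemma \ref{chain} and (\ref{onestep}) give
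$$\beta_k\geq\beta_j\exp\bigl(-C(k-j+\ell_{jk})\bigr).$$

We multiply these inequalities. For $-j$ and $k$ large, the result is
$$\beta_k\geq\beta_j\exp\Bigl(c\sum_{i=j}^kP_i-C(1+N)\Bigr).$$
By Lemma \ref{pole}, (\ref{ext}), (\ref{PZ}) and Corollary \ref{harnack}, we have $\beta_j\gtrsim1$ when $-j$ is large. Since $u(x)\geq\frac12G(r_0)\limsup_{k\to\infty}\beta_k$, the theorem follows.
\end{proof}

\section{Upper bounds in terms of the local potentials}\label{ends}

\subsection{} We first follow a solution into the point $x$.

\begin{prop}\label{inward}
If $u$ is a solution in $B(y,r)$ and $0<s\leq r$, then
$$\norm u_{p,B(y,s)}\lesssim\norm u_{p,B(y,r)}\exp\int_s^r\Bigl(C\pi(y,t)^{\frac1{p-1}}-c\gamma(y,t)^{\frac1{p-1}}\Bigr)\frac{dt}t .$$
\end{prop}

\begin{proof}
By (\ref{RH}) and iteration, it suffices to prove that for $B=B(y,1)$ and $Q=Q(u,B)>0$,
\begin{equation}\label{lyap}
Q(u,\tfrac14B)\leq Q\cdot\Bigl(1+C\pi(y,1)^{\frac1{p-1}}-c\gamma(y,\tfrac18)^{\frac1{p-1}}\Bigr).
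\end{equation}
By Lemma \ref{kato}, $w=\max(u,Q/20)$ satisfies (\ref{signed}) with $\nu^+\leq20Q^{-1}u^p\sigma$. Lemma \ref{key} gives
$$k:=k^+(\tfrac12B)\lesssim Q\,\pi(y,1)^{\frac1{p-1}} .$$
Write $Q=t+KY$, where $Y=\norm{(u-t)_+}_{q,B}$.

Suppose first that $t<Q/10$. Since $w\leq u+Q/20$, Lemma \ref{step} at the level $t+Q/20$ gives
$$Q(u,\tfrac14B)\leq Q+\tfrac1{20}Q-\tfrac15KY+Ck\leq\tfrac9{10}Q+Ck .$$
This implies (\ref{lyap}), because $\gamma$ is bounded.

Suppose now that $Q/10\leq t\leq Q$. Then $(w-t)_+=(u-t)_+$, and Lemma \ref{step} gives
$$Q(u,\tfrac14B)\leq Q+Ck-cM,\qquad M=\norm{w-t}_{q,\frac14B}+k^-(\tfrac14B).$$
Let $\eta$ be a cutoff in $\frac14B$ which equals $1$ on $\frac18B$. Testing (\ref{signed}) with $\eta^p(t-w)_+$, we get
$$\int|\nabla(\eta(t-w)_+)|^p\lesssim Q\int_{\frac14B}(t-w)_+^{p-1}+Q\nu^-(\tfrac14B)\lesssim QM^{p-1}.$$
Let $F=\frac18B\cap\{u\leq Q/20\}$. Up to a set of zero capacity, $F$ contains $\frac18B\setminus\Omega$. On $F$ we have $t-w\geq Q/20$, so $\capp(F)\lesssim(M/Q)^{p-1}$. The lower bound for $\nu^-$ in Lemma \ref{kato} gives $V(\frac18B\setminus F)\lesssim(M/Q)^{p-1}$. Thus $M\gtrsim Q\gamma(y,\frac18)^{1/(p-1)}$, and (\ref{lyap}) follows.
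\end{proof}

\subsection{} We next follow a solution away from the pole. Here the relevant quantity is the flux. It is additive in the measures, and this accounts for the exponent $1$. Recall the notation of Section \ref{fluxsec}.

\begin{prop}\label{outward}
If $u$ is an exterior solution in a neighborhood of $\{|z-y|\geq s\}$, and $r=2^Js$, then
$$\alpha(r)\lesssim\alpha(s)\exp\int_s^r\bigl(C\pi(y,t)-c\gamma(y,t)\bigr)\frac{dt}t .$$
\end{prop}

\begin{proof}
In this proof $r_i=2^is$, $G_i=G(r_i)$, $A_i=A(y,r_i)$, $\alpha_i=\alpha(r_i)$, $\pi_i=\pi(y,r_i)$ and $\gamma_i=\gamma(y,r_i)$. By (\ref{ext}), $\alpha_{i+1}\lesssim\alpha_i$. We will find constants $\tau_1,C_2,S_0$ such that, whenever $\sum_{i=0}^J\pi_i\leq\tau_1$,
\begin{equation}\label{out1}
\alpha_J\leq C_2\alpha_0,
\end{equation}
\begin{equation}\label{out2}
\alpha_J\leq\tfrac12\alpha_0\quad\text{if in addition }\sum_{i=0}^J\gamma_i\geq S_0 .
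\end{equation}
This suffices. Indeed, any range of indices splits into $\lesssim1+\sum\pi_i$ intervals, each of which either is a single step or has $\sum\pi_i\leq\tau_1$. We cut the latter into pieces with $S_0\leq\sum\gamma_i\leq S_0+C$, leaving one remainder in each.

Normalize $\alpha_0=1$. For $0<\delta\leq1$, the function $w=\max(u,\delta\Gamma_y)$ satisfies (\ref{signed}) by Lemma \ref{kato}. Lemma \ref{key}, applied to balls covering $A_i$, and (\ref{ext}) give for $i\geq1$
\begin{equation}\label{out3}
\nu^+(A_i)\lesssim\delta^{-1}\alpha_{i-1}^p\pi_{i+2},\qquad\frac1{r_i}\int_{A_i}|\nabla w|^{p-1}\lesssim1+\alpha_{i-1}^{p-1}.
\end{equation}

\emph{Proof of (\ref{out1}).} Take $\delta=1$. We will choose, in this order, a large integer $m$, a large $M$ and a small $\tau_1$. It is enough to show by induction that $\alpha_j\leq M$ for $j\leq J-m-2$. This is clear for $j\leq1$. Let $j\geq2$, suppose that $\alpha_i\leq M$ for $i<j$, and put
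$$t=MG_j/8,\qquad f=\min((w-t)_+,t)/t .$$

By (\ref{ext}), $\norm u_{p,A_i}\lesssim2^{-(i-j)(n-p)/p}t$ for $i\geq j$. So we can fix $m$, independently of $M\geq1$, with three properties. First, $\Gamma_y\leq t$ on $A_{j+m-1}\cup A_{j+m}$. Second, $f=0$ on at least half of $A_{j+m-1}$. Third, the level $T$ of Lemma \ref{key} is at most $t$ for the balls which cover $A_{j+m}$. That lemma then gives
$$\int_{A_{j+m}\cap\{f>0\}}|\nabla w|^p\lesssim t^pr_{j+m}^{n-p}\tau_1 .$$
Test (\ref{signed}) with $\zeta f$, where $\zeta=\eta_{r_{j+m}}-\eta_{r_1}$. Using the last display on $A_{j+m}$ and (\ref{out3}) elsewhere, we get
$$t^{p-1}\int\zeta|\nabla f|^p\leq\int\zeta\,d\nu^++\Lambda\int f|\nabla w|^{p-1}|\nabla\zeta|\leq C+C(M)\tau_1^{\frac{p-1}p}.$$
For small $\tau_1$, the right side is bounded independently of $M$. Poincar\'e's inequality on $\{r_j<|z-y|<r_{j+m}\}$ now gives $|A_j\cap\{u>2t\}|\lesssim M^{1-p}|A_j|$. By H\"older's inequality and (\ref{ext}),
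$$\alpha_j\leq M/4+CM\cdot M^{(1-p)/n}\leq M$$
if $M$ is large.

\emph{Proof of (\ref{out2}).} Suppose that $\alpha_J>1/2$. By (\ref{out1}), applied to subintervals, $\alpha_i\approx1$ for all $i\leq J$. By (\ref{ext}) and (\ref{PZ}) there is $\theta>0$ such that $|A_i\cap\{u\geq\theta G_i\}|\geq\theta|A_i|$ for $1\leq i\leq J$.

Let $\tilde A_i=A_{i-1}\cup A_i\cup A_{i+1}$. Testing (\ref{signed}) shows that, after rescaling, $w/(\theta G_i)$ satisfies (\ref{DGminus}) in $\tilde A_i$ with an error term $\lesssim\nu^-(\tilde A_i)$. By Lemma \ref{positive} there is $c_6>0$, independent of $\delta$, such that
$$\capp(A_i\cap\{w<c_6G_i\})\lesssim r_i^{n-p}\nu^-(\tilde A_i).$$
Fix $\delta$ so that $\delta\Gamma_y<c_6G_i$ on $A_i$. Then $w$ may be replaced by $u$ in this estimate. Lemma \ref{kato} gives the same bound for $V(A_i\cap\{u\geq c_6G_i\})$. Thus
$$r_i^{p-n}V^*(A_i)\lesssim\nu^-(\tilde A_i).$$
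On the other hand, testing (\ref{signed}) with $\eta_{r_{J-2}}-\eta_{r_1}$ and using (\ref{out3}), we find that $\nu^-(A_2\cup\dots\cup A_{J-3})\lesssim1$. By (\ref{annuli}), $\sum_{i=0}^J\gamma_i$ is bounded by a constant. We take $S_0$ larger than this constant.
\end{proof}

\section{A Hardy inequality and the proof of Theorem \ref{upper}}\label{agmon}

\subsection{} It remains to bring in the distance $d$. We first show that $\rho^{-p}$ is a Hardy weight for $\E$.

\begin{prop}\label{hardy}
For all $\varphi\in X$, $\displaystyle\int\frac{|\varphi|^p}{\rho^p}\,dx\lesssim\E(\varphi)$.
\end{prop}

\begin{proof}
By Fatou's lemma we may assume that $\varphi$ is Lipschitz with compact support in $\Omega$. Write $de_\varphi=|\nabla\varphi|^pdx+|\varphi|^pdV$. For an opaque ball $B=B(y,r)$, let $\zeta_B(z)=(1-|z-y|/(5r))_+$. We claim that
\begin{equation}\label{poinc}
r^{-p}\int_{5B}|\varphi|^p\,dx\lesssim\int\zeta_B\,de_\varphi .
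\end{equation}
Let $a=\varphi_{5B}$. By (\ref{BS}), the claim holds with $\varphi-a$ in place of $\varphi$ on the left. The set $F=B\cap\{|\varphi-a|\geq|a|/2\}$ contains $B\setminus\Omega$. Hence
$$\varepsilon r^{n-p}|a|^p\leq|a|^p\bigl(\capp(F)+V(B\setminus F)\bigr)\lesssim\int|\nabla(\zeta_B(\varphi-a))|^p+\int_B|\varphi|^pdV\lesssim\int\zeta_B\,de_\varphi .$$
This proves (\ref{poinc}).

Fix an integer $m$. For $|k|\leq m$, choose a maximal disjoint family of opaque balls with radii in $(2^{-k-1},2^{-k}]$. Let $\zeta_k$ be the maximum of the corresponding $\zeta_B$, and put $U_k=\{\zeta_k>0\}$. Every opaque ball with radius in this range lies in $U_k$. Set
$$g_k=\sum_{i=-m}^k\zeta_i,\qquad g=g_m,\qquad b=\max_{|k|\leq m}2^k\chi_{U_k}.$$
Then $|\nabla g_k|\lesssim2^k$ and $|\nabla g|\lesssim b$.

Let $0<\beta\leq1$. The weight $e^{\beta g_k}$ is comparable to a constant on each ball $5B$ of the $k$-th family, and these balls have bounded overlap. So (\ref{poinc}) gives
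$$2^{kp}\int_{U_k}|\varphi|^pe^{\beta g_k}dx\lesssim\int\zeta_ke^{\beta g_k}de_\varphi\lesssim\frac1\beta\int\bigl(e^{\beta g_k}-e^{\beta g_{k-1}}\bigr)de_\varphi .$$
We sum over $k$. Since $g=g_k$ wherever $b=2^k$, we obtain $\int b^p|\varphi|^pe^{\beta g}dx\lesssim\beta^{-1}\int e^{\beta g}de_\varphi$. Replacing $\varphi$ by $\varphi e^{-\beta g/p}$ gives
$$\int b^p|\varphi|^p\,dx\lesssim\beta^{-1}\E(\varphi)+\beta^{p-1}\int b^p|\varphi|^p\,dx .$$
As $p>1$, the last term can be absorbed if $\beta$ is small. Finally, as $m\to\infty$, $b$ increases to a limit which is at least $1/(2\rho)$.
\end{proof}

\subsection{} The next lemma says that, on a range of scales where $\gamma$ is very small, most points are within a bounded distance of one another. The bound does not depend on the number of scales.

\begin{lem}\label{connect}
For every $\theta>0$ there is $\varepsilon_1>0$ with the following property. Let $0\leq m\leq\infty$ and $B_i=B(y,2^{-i}r)$, and suppose that $\gamma(y,2^{4-i}r)\leq\varepsilon_1$ for all integers $0\leq i\leq m$. Let $f$ be a continuous function whose increment along each segment is at most the integral of $1/\rho+1/r$ over that segment. Then there is a number $f_*$ such that
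$$|B_i\cap\{|f-f_*|>C\}|\leq\theta|B_i|\qquad\text{for all these }i .$$
If $m=\infty$, then also $|f(y)-f_*|\leq C$. The constant $C$ is absolute.
\end{lem}

\begin{proof}
Consider one ball $B=B_i$, and rescale so that its radius is $1$. Choose $F\supset16B\setminus\Omega$ so that the measure $\mu=|\nabla h_F|^pdx+\chi_{16B\setminus F}V$ has total mass $\lesssim\varepsilon_1$. Put $\delta=\varepsilon_1^{1/2}$ and
$$E=\{z\in B:\ \mu(B(z,t))>\delta t^{n-1}\text{ for some }t>0\}.$$
By Vitali's lemma, $E$ is covered by balls $B(a_l,t_l)$ with $\sum t_l^{n-1}\lesssim\delta$.

Let $z\in B\setminus E$. By Poincar\'e's inequality, the means of $h_F$ over $B(z,t)$ and $B(z,t/2)$ differ by $\lesssim(\delta t^{p-1})^{1/p}$. By Sobolev's inequality, the mean over $B(z,8)$ is small. Summing, we see that the mean over $B(z,t)$ is at most $1/2$ for all $t\leq8$, if $\varepsilon_1$ is small. Subtract this mean from $h_F$ and multiply by a cutoff. This gives
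$$V^*(B(z,t/2))\lesssim\mu(B(z,t))\lesssim\delta t^{n-p},\qquad t\leq8 .$$
Thus, for small $\varepsilon_1$, no opaque ball of radius at most $2$ contains $z$. A ball containing $z$ with radius between $2$ and $r$ lies in some $16B_{i'}$, $i'\leq i$, of comparable radius. It is therefore not opaque either. Hence $\rho\geq r$ on $B\setminus E$.

For fixed $z\in B$, the set of $z'\in B$ for which the segment $[z,z']$ meets $B(a,t)$ has measure $\lesssim(t/|z-a|)^{n-1}$. So the pairs $(z,z')$ whose segment meets $E$ have measure $\lesssim\delta$. Call $z\in B$ \emph{central} if $[z,z']$ avoids $E$ for more than half of the $z'\in B$. The proportion of points which are not central is $\lesssim\delta$. Any two central points are joined by two segments in $B\setminus E$.

Return to the original scale. The values of $f$ at central points of $B_i$ differ by at most $8\cdot2^{-i}$. For small $\delta$, some point is central for both $B_i$ and $B_{i+1}$. Let $f_*$ be the value of $f$ at a central point of $B_0$, and sum the geometric series. The last assertion follows by continuity.
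\end{proof}

\subsection{} We can now finish the proof of the upper bound. Recall the notation of Section \ref{scales}.

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $u(x)>0$. Let $S_j=A(x_0,r_j)$ for $j\leq0$ and $S_j=B(x,r_j)$ for $j\geq1$, and put $\alpha_j=\norm u_{p,S_j}/G_j$. By (\ref{cacc}) and Sobolev's inequality,
\begin{equation}\label{alphaRH}
\norm u_{p^*,S_j}/G_j\lesssim\alpha_{j-1}\qquad(j\in\mathbb Z).
\end{equation}
Together with Propositions \ref{inward} and \ref{outward}, this gives
\begin{equation}\label{alphaup}
\alpha_k\leq C_3\alpha_j\exp\sum_{i=j}^k(CP_i-cN_i)\qquad(j\leq k).
\end{equation}
By Lemma \ref{pole}, $\alpha_j\approx1$ when $-j$ is large. Also $u(x)\lesssim G(R)\limsup_{k\to\infty}\alpha_k$. Hence, if $C_4$ is large enough, the number
$$H=\log\frac{G(R)}{u(x)}+C_4(1+P)$$
satisfies $1+P+\sum_jN_j\lesssim H$. The theorem is equivalent to $N\lesssim H$, so it remains to prove that
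\begin{equation}\label{goal}
d(x,x_0)\lesssim H .
\end{equation}

\emph{Step 1: the weight.} The function $1/\rho$ is lower semicontinuous. It is therefore the increasing limit of bounded continuous functions $b_l\geq0$. Let $d_l$ be the length metric with density $b_l(z)+(R+|z-x_0|)^{-1}$. Curves from $x_0$ of bounded $d_l$-length have bounded Euclidean length, uniformly in $l$. So the Arzel\`a--Ascoli theorem and monotone convergence give $d(x,x_0)\leq\sup_ld_l(x,x_0)$.

Fix $l$, and put $f=\min(d_l(\cdot,x_0),d_l(x,x_0))$. It suffices to show that $f(x)\lesssim H$, with a constant independent of $l$. The function $f$ is Lipschitz and constant near infinity, and $|\nabla f|\leq1/\rho+|z-x_0|^{-1}$. By Proposition \ref{hardy} and the classical Hardy inequality, $\int|\varphi\nabla f|^p\lesssim\E(\varphi)$ on $X$.

Apply (\ref{cacc}) with $\xi=\eta e^{\kappa f}$, where $\kappa>0$ is a small constant. The term containing $\nabla f$ can be absorbed. So $w=ue^{\kappa f}$ satisfies $\E(\eta w)\lesssim\int w^p|\nabla\eta|^p$. With $Z_j=\norm w_{p,S_j}/G_j$, we get as in (\ref{alphaRH})
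\begin{equation}\label{ZRH}
Z_j\leq\norm w_{p^*,S_j}/G_j\leq C_5Z_{j-1}\qquad(j\in\mathbb Z).
\end{equation}
We have to show that the constant $C_5$ is lost only $O(H)$ times.

\emph{Step 2: the exceptional scales.} Call $j$ \emph{fast} if $\alpha_j\leq\alpha_{j-1}/(2C_3)$. Suppose that there are at least $m$ fast indices, and apply (\ref{alphaup}) between consecutive ones. This gives $u(x)/G(R)\lesssim2^{-m}e^{CP}$. So there are $\lesssim H$ fast indices. If $j$ is not fast, then (\ref{alphaRH}) and (\ref{PZ}) give a constant $\theta_0>0$ with
\begin{equation}\label{bulk}
|S_j\cap\{u\geq\alpha_jG_j/2\}|\geq\theta_0|S_j| .
\end{equation}

Fix $\theta>0$ small in terms of $\theta_0$ and $C_5$, and take $\varepsilon_1$ from Lemma \ref{connect}. Call $j$ \emph{exceptional} if it is fast, or $j\in\{0,1\}$, or $\gamma(y_j,32r_j)>\varepsilon_1$. There are $\lesssim H$ exceptional indices. The others can be split into $\lesssim H$ intervals, on each of which $\sum P_j\lesssim1$. The first and last of these intervals are infinite.

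\emph{Step 3: the remaining scales.} Consider one such interval. Apply Lemma \ref{connect} to the balls $B(y_i,2r_i)\supset S_i$ with $i$ in the interval, and let $f_*$ be the resulting number. Split $S_i$ according to whether $f\leq f_*+C$ or not. By H\"older's inequality and (\ref{ZRH}),
\begin{equation}\label{Zrec}
Z_i\leq Ce^{\kappa f_*}\alpha_i+C\theta^{1/n}C_5Z_{i-1}\leq Ce^{\kappa f_*}\alpha_i+\tfrac12Z_{i-1}.
\end{equation}

Suppose that the interval has a first index $j$. By (\ref{bulk}), $e^{\kappa f_*}\alpha_j\lesssim Z_j$. By (\ref{alphaup}), $\alpha_i\lesssim\alpha_j$ on the interval. So (\ref{Zrec}) gives $Z_i\lesssim Z_j$ on the whole interval.

On the interval which extends to $-\infty$ we have $|f_*|\leq C$, because $f(x_0)=0$, and also $\alpha_i\lesssim1$. The $Z_i$ are bounded there, since $f$ is bounded. Taking the supremum in (\ref{Zrec}) gives $Z_i\lesssim1$ on this interval.

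We use (\ref{ZRH}) at the exceptional indices and at the first index of each interval, and conclude that $Z_j\leq e^{CH}$ for all $j$. Since $f$ is continuous at $x$,
$$e^{-H}e^{\kappa f(x)}\leq\frac{u(x)}{G(R)}\,e^{\kappa f(x)}\lesssim\limsup_{j\to\infty}Z_j\leq e^{CH}.$$
Thus $f(x)\lesssim H$, which proves (\ref{goal}).
\end{proof}

\section{Existence of the fundamental solution: the proof of Theorem \ref{exist}}\label{existence}

In this section all balls and annuli are centered at $x_0$. Since $\sigma^*\leq\sigma$, the hypothesis gives $\int_0^1\pi(x_0,t)\,dt/t<\infty$.

\begin{proof}[Proof of Theorem \ref{exist}]
If $u$ is a fundamental solution, then $\alpha(r)\approx1$ for small $r$ by Lemma \ref{pole}. Letting $s\to0$ in Proposition \ref{outward}, we obtain (\ref{poletest}).

Conversely, assume (\ref{poletest}). Fix $R_0$ so small that $\overline B(x_0,64R_0)\subset\Omega$ and $\int_0^{64R_0}\gamma(x_0,t)\,dt/t\leq\tau$. For small $s$, let $\omega_s$ be normalized Lebesgue measure on $B(x_0,s)$. Define $v_0=0$, and let $v_{k+1}\in X$ solve
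$$\LL_0v_{k+1}=v_k^{p-1}\sigma+\omega_s .$$
The sequence increases, by comparison. By (\ref{H}), $(1-\lambda)\E(v_k)\leq\int v_k\,d\omega_s$. Sobolev's inequality then gives $\E(v_k)\lesssim G(s)$. The right hand sides converge in $X^*$. Since $\LL_0$ is monotone, the limit $u_s\in X$ solves $\LL u_s=\omega_s$.

Test this equation with $\varphi=\eta_s(1-h_F)$, where $F$ nearly attains $V^*(B(x_0,2s))$. We have $\E(\varphi)\lesssim s^{n-p}$. Also $\int\varphi\,d\omega_s\geq1/2$ for small $s$, because $\gamma(x_0,2s)\to0$. It follows that $\E(u_s)\gtrsim G(s)$, and so
$$G(s)\lesssim\int u_s\,d\omega_s\leq\norm{u_s}_{p^*,B(x_0,s)}\lesssim G(s).$$
By (\ref{PZ}) and Corollary \ref{harnack}, the median of $u_s$ on $B(x_0,s)$ is $\gtrsim G(s)$. Lemma \ref{blocks} b) and Proposition \ref{outward} now show that $u_s$ satisfies
\begin{equation}\label{unif}
\med(x_0,r)\geq cG(r),\qquad\alpha(r)\leq C'\qquad(2s\leq r\leq R_0),
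\end{equation}
with $C'$ independent of $s$ and $r$.

By (\ref{cacc}), the functions $(1-\eta_r)u_s$ are bounded in $X$ for each fixed $r$. Along a sequence $s\to0$, we may therefore assume that $u_s\to u$ a.e., and weakly in energy away from $x_0$.

We claim that $u_s\to u$ in $(V+\sigma)$-measure on compact subsets of $\Omega\setminus\{x_0\}$. Indeed, $\min(|u_s-u|,1)\to0$ weakly in $W^{1,p}_{\rm loc}$. By Mazur's lemma, every subsequence has convex combinations which tend to zero q.e., and the claim follows by dominated convergence. As the $u_s$ are locally bounded in $L^p(V+\sigma)$, we get $u_s^{p-1}\to u^{p-1}$ in $L^1_{\rm loc}(V+\sigma)$.

By a theorem of Boccardo and Murat \cite{BM}, if a sequence converges weakly in $W^{1,p}$ and its images under $\dv\A(\nabla\,\cdot\,)$ are locally bounded as measures, then the gradients converge a.e.\ along a subsequence. Hence $u$ is an exterior solution in $\R^n\setminus\{x_0\}$. It satisfies (\ref{unif}) for all $r\leq R_0$.

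It remains to identify $\LL u$ at the pole. By Lemma \ref{key} and (\ref{unif}), for small $r$,
$$\int_{A(x_0,r)}u^{p-1}d\sigma\leq\int_{A(x_0,r)}\Bigl(G(r)^{p-1}+\frac{u^p}{G(r)}\Bigr)d\sigma\leq C''r^{p-n}\sigma(B(x_0,4r)).$$
By hypothesis this is summable over dyadic $r$. By (\ref{ext}), $r^{-1}\int_{A(x_0,r)}|\nabla u|^{p-1}$ is bounded. So $|\nabla u|^{p-1}$ is integrable near $x_0$, and $\Phi(u,r)$ is bounded. For $r'<r$ we have
$$\Phi(u,r')-\Phi(u,r)=\int(\eta_r-\eta_{r'})u^{p-1}\,d(V-\sigma).$$
This shows that $u^{p-1}\in L^1(V)$ near $x_0$, and that $\Phi(u,r)$ has a limit $a$ as $r\to0$. Testing with $(1-\eta_r)\varphi$, where $\varphi\in C_0^\infty(\Omega)$, we obtain $\LL u=a\delta_{x_0}$.

The lower bound in (\ref{unif}) gives $\liminf_{r\to0}\alpha(r)>0$. So $a>0$ by Lemma \ref{pole}, and $a^{-1/(p-1)}u$ is a fundamental solution.
\end{proof}

\end{document}
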